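\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathcal{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\rO{\mathrm{O}}
\newcommand\rSO{\mathrm{SO}}
\newcommand\ri{\mathrm{i}}
\newcommand\sym{\mathrm{sym}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
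\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The complexity of orthogonal eigenvectors of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal basis of eigenvectors of a real symmetric matrix can be found quickly, and the discriminant tells whether it is unique. Ribot, Seigal, and Zwiernik showed that such a basis is generically unique among the symmetric tensors that have one. They asked for genericity conditions and for algorithms. We determine the cost of finding the basis, in dimension $n$ and fixed order $d\geq4$. For a generic tensor, $2^{O(n)}$ operations suffice. If random linear codes are exponentially hard to distinguish from noise, then every equation that recovers the basis, every equation of the variety of these tensors, and every polynomial that certifies uniqueness has complexity $2^{\Omega(n)}$. The bounds on equations extend to singular vector tuples. For arbitrary tensors, finding a basis takes time $2^{\Theta(n^2)}$ under the exponential time hypothesis. Already for $d\geq3$, existence and uniqueness are complete for the existential and universal theories of the reals. We also prove an unconditional low-degree lower bound for random tensors.
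\end{abstract}

\maketitle

\section{Introduction}

Much of the value of the spectral theorem comes from its being effective. An orthogonal basis of eigenvectors of a real symmetric matrix can be computed in polynomial time. It is unique, up to order and signs, exactly when the discriminant of the characteristic polynomial is nonzero.

Eigenvectors of tensors were defined in \cite{Lim05,Qi05}. A unit vector $v$ is an eigenvector of a symmetric tensor $\T\in S^d(\R^n)$ if $\T(\cdot,v,\dots,v)$ is a multiple of $v$. We call an orthonormal basis of eigenvectors an \emph{eigenbasis}, and we ignore order and signs. The tensors that have an eigenbasis form the set
\[
X_\sym=\rO(n)\bullet V_\sym,\qquad V_\sym=\{\cS\in S^d(\R^n)\mid \cS_{i,j,\dots,j}=0\text{ for all }i\neq j\},
\]
where $\bullet$ denotes change of basis. This set contains the orthogonally decomposable (odeco) tensors, for which $\cS$ is diagonal. The theory of odeco tensors is effective: they are cut out by quadrics \cite{Rob16,BDHR17} and can be decomposed efficiently \cite{AGH14}.

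Ribot, Seigal, and Zwiernik \cite{RSZ25a} showed that a generic tensor in $X_\sym$ has only one eigenbasis, as conjectured in \cite{MZ24}. It follows that independence can be weakened to pairwise mean independence in component analysis, without losing generic identifiability \cite{RSZ25b}. The paper \cite{RSZ25a} finds the equation of $X_\sym$ when $n=2$, and it closes with two problems. The first is to find genericity conditions that replace the discriminant. The second is to decompose tensors in $X_\sym$ with guarantees, by Riemannian gradient descent or by a new algorithm.

We show that both problems are intractable, in precise senses and under complexity assumptions. Hardness in the worst case would not be enough for this, since the problems concern generic tensors. For instance, tensor rank is NP-hard, yet generic tensors of low rank are decomposed by linear algebra \cite{KMW24}. To treat generic tensors, we use the following notions.

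\begin{definition}
A \emph{recovery equation} is a nonzero polynomial $\Phi(\T,\tau)$ on $S^d(\R^n)\times\R$ such that
\[
\Phi(Q\bullet\cS,\,Q_{21}/Q_{11})=0\quad\text{for all $\cS\in V_\sym$ and all $Q\in\rO(n)$ with $Q_{11}\neq0$.}
\]
A \emph{uniqueness certificate} is a nonzero polynomial $\Delta$ on $V_\sym$ such that $\cS$ has a unique eigenbasis whenever $\Delta(\cS)\neq0$. The \emph{complexity} of a polynomial is the least $s$ such that it has degree at most $s$ and can be computed from its variables and real constants with at most $s$ additions and multiplications.
\end{definition}

A recovery equation asks for little. It need only give a list of candidates for one ratio of coordinates of one basis vector. A nonzero polynomial that vanishes on $X_\sym$ is a recovery equation in which $\tau$ does not appear. Methods based on flattenings and matrix eigenvalues also lead to recovery equations; see Example~\ref{ex:methods}. Our first main result uses the exponential hardness of noisy linear equations, stated as Hypothesis~\ref{hyp}.

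\begin{theorem}\label{thm:generic}
Fix $d\geq4$.
\begin{enumerate}
\item[(a)] The eigenbasis of a generic tensor in $X_\sym$ can be computed with $2^{O(n)}$ arithmetic operations and comparisons. There is a recovery equation of complexity $2^{O(n)}$.
\item[(b)] Under Hypothesis~\ref{hyp}, every recovery equation and every uniqueness certificate has complexity $2^{\Omega(n)}$. In particular, so does every nonzero polynomial that vanishes on $X_\sym$.
\end{enumerate}
\end{theorem}

Degree alone does not explain (b), since $X_\sym$ has equations of degree polynomial in $n$ (Proposition~\ref{prop:degree}). The main step of the proof is unconditional. It is a degeneration of $X_\sym$ in which the $n$ eigenvectors decouple, and each of them becomes the solution of its own overdetermined bilinear system.

Our second result concerns arbitrary tensors with rational entries. It applies to all algorithms, including iterative ones. Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to real solvability of polynomial systems, and $\forall\R$ is the class of their complements.

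\begin{theorem}\label{thm:worst}
Fix $d\geq3$.
\begin{enumerate}
\item[(a)] Deciding whether $\T\in S^d(\R^n)$ has an eigenbasis is $\exists\R$-complete.
\item[(b)] Deciding whether $\cS\in V_\sym$ has a unique eigenbasis is $\forall\R$-complete.
\item[(c)] An eigenbasis of $\T\in X_\sym$ can be found in time $2^{O(n^2)}$ times a polynomial in the input length. If $d\geq4$ and the exponential time hypothesis holds, then $2^{O(n^2)}$ cannot be replaced by $2^{o(n^2)}$, even if each coordinate is only required to within $1/n$.
\end{enumerate}
\end{theorem}

The third result is unconditional and concerns random tensors. Let $\cW$ be a standard Gaussian in $S^d(\R^n)$ for the Frobenius inner product. Let $\T=Q\bullet\cS$, where $\cS$ is a standard Gaussian in $V_\sym$ and $Q$ is an independent Haar orthogonal matrix. Almost surely $\cW\notin X_\sym$, so finding an eigenbasis would tell $\T$ from $\cW$.

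\begin{theorem}\label{thm:random}
Fix $d\geq4$. There are $c,C>0$ such that every polynomial $F$ on $S^d(\R^n)$ of degree at most $cn$ satisfies
\[
\big(\E F(\T)-\E F(\cW)\big)^2\;\leq\;C\,n^{4-d}\,\Var F(\cW).
\]
\end{theorem}

In the low-degree framework \cite{KWB19}, such a bound is evidence, though not proof, that nearly exponential time is needed on average.

Several earlier results are close to ours. Deciding whether a given number is a tensor eigenvalue is NP-hard \cite{HL13}. An exact criterion for uniqueness of an eigenbasis, built from two auxiliary symmetric matrices, appears in \cite[Theorem~9.11]{Zha26}. By Theorem~\ref{thm:worst}(b), no exact criterion can be checked in polynomial time unless $\mathrm P=\exists\R$. Criteria in terms of diagonal entries are stated in \cite[Theorem~4.1]{RSZ25b} for $d=3,4$; Example~\ref{ex:diagonal} shows that they do not hold for all $n$. For generic CP decomposition, \cite{KMW24} proves limits on flattenings with additive rank.

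In algebraic complexity, worst-case hardness has been used to show that \emph{some} equation of a variety is hard \cite{BIL19}. Theorem~\ref{thm:generic} needs \emph{every} equation to be hard. This is the theme of algebraic natural proofs \cite{FSV17,GKSS17,KRST20}, which follow the cryptographic argument of \cite{RR97}. We borrow the passage to initial forms, used for determinantal ideals in \cite{AF22}, and the hybrid argument of \cite{KI04}.

We fix notation in Section~\ref{sec:background}. Section~\ref{sec:generic} contains the degeneration and the lower bound for recovery equations. Section~\ref{sec:certificates} treats uniqueness certificates, and Section~\ref{sec:upper} gives the upper bounds. Theorems~\ref{thm:worst} and~\ref{thm:random} are proved in Sections~\ref{sec:worst} and~\ref{sec:random}. Section~\ref{sec:singular} extends the bound for recovery equations to singular vector tuples.

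\section{Background and notation}\label{sec:background}

Throughout, $d$ is fixed and implied constants may depend on it. We write $[n]=\{1,\dots,n\}$.

\medskip
\noindent\textbf{Tensors as forms.}
We identify $\T$ with the form $f(x)=\T(x,\dots,x)$. A unit vector $v$ is an eigenvector if $\nabla f(v)=\lambda v$ for some $\lambda$. Hence the columns $q_1,\dots,q_n$ of $Q\in\rO(n)$ are an eigenbasis if and only if
\[
E_{ij}(f,Q)\coloneqq\langle q_i,\nabla f(q_j)\rangle=0\quad\text{for all }i\neq j.
\]
In this case we call $Q$ itself an eigenbasis. Note that $E_{ij}(f,I)$ is the coefficient of $x_ix_j^{d-1}$ in $f$. The space $V_\sym$ is spanned by all the other monomials.

\medskip
\noindent\textbf{Arithmetic circuits.}
We use three standard facts \cite{BCS97}. If a polynomial has complexity $s$, then its coefficients with respect to one variable have complexity $O(s^2)$, by interpolation. The $s\times s$ determinant has complexity $s^{O(1)}$. If one polynomial of complexity at most $s$ divides another, then the quotient has complexity $s^{O(1)}$, by Strassen's elimination of divisions.

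\begin{example}\label{ex:methods}
Let $M(\T)$ and $M'(\T)$ be matrices of size at most $s$, with entries of complexity at most $s$. If the rank of $M$ on $X_\sym$ is less than its generic rank, then a minor of $M$ is a recovery equation. If $Q_{21}/Q_{11}$ is an eigenvalue of a generically regular pencil $M-\tau M'$, then $\det(M-\tau M')$ is one. If $Q_{21}/Q_{11}=a(\T,\theta)/b(\T,\theta)$ for an eigenvalue $\theta$ of $M$, where $a,b$ have complexity at most $s$ and $b$ is generically nonzero at all eigenvalues, then the resultant in $\theta$ of $\det(M-\theta I)$ and $b\tau-a$ is one. All three have complexity $s^{O(1)}$. By continuity, the methods need only be correct for generic $(Q,\cS)$.
\end{example}

\noindent\textbf{Hardness assumptions.}
The exponential time hypothesis implies that 3-SAT with $v$ variables and $O(v)$ clauses cannot be solved in time $2^{o(v)}$ \cite{IPZ01}. Our other assumption is the exponential form of learning parity with noise over general finite fields.

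\begin{hypothesis}\label{hyp}
For all $\kappa,\eta\in(0,1)$ there is $c>0$ such that the following holds for all large $m$ and every finite field $\F$. Choose $H\in\F^{m\times\lfloor\kappa m\rfloor}$, $a\in\F^{\lfloor\kappa m\rfloor}$, $b\in\F^m$, and a vector $e\in\F^m$ with $\lfloor\eta m\rfloor$ nonzero entries, independently and uniformly. No randomized non-uniform algorithm with at most $2^{cm}$ field operations and zero tests distinguishes $(H,Ha+e)$ from $(H,b)$ with advantage $1/2$.
\end{hypothesis}

Pseudorandomness of noisy codewords over large fields is a basic assumption of arithmetic cryptography \cite{IPS09,AAB17}. To our knowledge, all attacks at constant rate and constant noise take exponential time, beginning with \cite{Pra62}. If $2^{cm}$ is replaced by every polynomial in $m$, our proofs give superpolynomial lower bounds.

\begin{remark}[Component analysis]
Knowing all cumulants does not avoid our lower bounds. Let $\varphi$ be the standard Gaussian density and $f$ a form of degree $d\geq3$. Then $\varphi+\eta\,\big(f(-\partial)+(\sum_i\partial_i^2)^d\big)\varphi$ is a probability density for small $\eta>0$, because the perturbation is $\eta\varphi$ times a polynomial with leading form $\|x\|^{2d}$. Its moment generating function is
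\[
e^{\|t\|^2/2}\big(1+\eta f(t)+\eta\|t\|^{2d}\big).
\]
It has mean zero and identity covariance, and its $d$-th cumulant is a multiple of $f$. The coordinates $s_i=\langle q_i,x\rangle$ satisfy $\E(s_i\mid s_j)=0$ if and only if $\E(s_ie^{ts_j})=0$ for all $t\in\R$, that is, $E_{ij}(f,Q)=0$. So the orthonormal bases of pairwise mean independent components are exactly the eigenbases of $f$.
\end{remark}

\section{Recovering the basis of a generic tensor}\label{sec:generic}

Our aim here is to turn a recovery equation into an equation for solvable bilinear systems, and then into a test for noisy codewords. We assume $d\geq4$.

\begin{definition}
A \emph{$(k,m)$-annihilator} is a nonzero polynomial $G(P,y)$, in the coefficients of a bilinear map $P:\R^k\times\R^k\to\R^m$ and a vector $y\in\R^m$, such that $G(P,P(u,v))=0$ for all $P,u,v$.
\end{definition}

\begin{theorem}\label{thm:reduction}
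Let $k=\lfloor n/1000\rfloor\geq1$ and $m=n-1-2k$. If there is a recovery equation or a uniqueness certificate of complexity $s$, then there is a $(k,m)$-annihilator of complexity $(sn)^{O(1)}$.
\end{theorem}

The case of certificates is deferred to Section~\ref{sec:certificates}. The idea for recovery equations is to take $Q=\exp(\eps^2A)$ with $A$ skew-symmetric, and to hide a pair $(u_j,v_j)$ in column $j$ of $A$. Skew-symmetry copies this pair into other columns, and the symmetry of the tensor makes the equations of different columns share coefficients. A graph without short cycles, together with suitable weights, removes these couplings in the limit.

\subsection{The degeneration}\label{sec:degeneration}

The incidence graph of the projective plane of order five has $62$ vertices. It is $6$-regular and has no cycles of length three or four. Orient it along an Euler tour, and take eight disjoint copies. Every vertex $b$ has three out-neighbors, which we name $b',b'',b^*$. We call $b'$ and $b''$ \emph{siblings}. Siblings are not adjacent.

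Label the vertices by the residues modulo $496$, so that the eight copies are the residue classes modulo $8$. The \emph{block} $\beta(i)$ of an index $i\in[n]$ is its residue modulo $496$. Each block has at least $2k$ indices. For $j\in[n]$ with $\beta(j)=b$, let $K_j'$ and $K_j''$ be the first $k$ indices of $b'$ and $b''$, and let $M_j$ be the first $2k$ indices of $b^*$. Put
\[
K_j=K_j'\cup K_j'',\qquad I_j=[n]\setminus(K_j\cup\{j\}).
\]
Then $|I_j|=m$ and $M_j\subset I_j$. For $i\neq j$, define the weight
\[
w_{ij}=\begin{cases}0&\text{if $i\in K_j\cup M_j$, or if $\beta(i)$ and $\beta(j)$ are siblings,}\\1&\text{otherwise.}\end{cases}
\]

For each $j$ choose $u_j\in\R^{K_j'}$, $v_j\in\R^{K_j''}$ and $\mu_j=(\mu_{ij})_{i\in M_j}$. Place them in column $j$ of a matrix $B$ that is otherwise zero, and let $A=B-B^\top$. Each edge has one orientation, so column $a_j$ of $A$ restricts to $u_j,v_j,\mu_j$ on $K_j',K_j'',M_j$. It is supported on blocks adjacent to $\beta(j)$.

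For each $j$ and $i\in I_j$, choose a bilinear form $P_{ij}$ on $\R^{K_j'}\times\R^{K_j''}$. Define
\begin{equation}\label{eq:h}
h=\sum_{j=1}^n\sum_{i\in I_j}\eps^{w_{ij}}\,x_j^{d-3}\,x_i\,P_{ij}\big(x_{K_j'},x_{K_j''}\big).
\end{equation}
Let $\tilde P_{ij}=P_{ij}+P_{ji}$ if $d=4$ and $\beta(i)=\beta(j)$, and let $\tilde P_{ij}=P_{ij}$ otherwise. Finally, set
\begin{equation}\label{eq:Y}
Y_{ij}=\tilde P_{ij}(u_j,v_j)\quad(i\in I_j),\qquad (Y_{lj})_{l\in K_j}=\sum_{i\in M_j}\mu_{ij}\nabla\tilde P_{ij}(u_j,v_j).
\end{equation}
Column $j$ of $Y$ depends only on $u_j,v_j,\mu_j$ and on the forms $(\tilde P_{ij})_{i\in I_j}$.

\begin{lemma}[Decoupling]\label{lem:decoupling}
Let $Q=\exp(\eps^2A)$. For all $i\neq j$, as $\eps\to0$,
\[
E_{ij}(h,Q)=\eps^{4+w_{ij}}\big(Y_{ij}+O(\eps)\big).
\]
\end{lemma}

\begin{proof}
Each monomial of $h$ involves four distinct variables. So $h=x_j^{d-3}h_j+r_j$, where $h_j$ is a cubic in the variables other than $x_j$, and every term of $r_j$ has degree at least four in these variables. Since $q_j=e_j+\eps^2a_j+O(\eps^4)$, we have $\nabla h(q_j)=\eps^4\nabla h_j(a_j)+O(\eps^6)$. Hence
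\[
E_{ij}(h,Q)=\eps^4\,\partial_ih_j(a_j)+O(\eps^6).
\]
It remains to show that $\partial_ih_j(a_j)=\eps^{w_{ij}}(Y_{ij}+O(\eps))$.

Consider first the $j$-th summand of the outer sum in \eqref{eq:h}. In row $i\in I_j$ it contributes $\eps^{w_{ij}}P_{ij}(u_j,v_j)$. In row $l\in K_j$ it contributes $\sum_{i\in I_j}\eps^{w_{ij}}A_{ij}\,\partial_lP_{ij}(u_j,v_j)$. This is $Y_{lj}+O(\eps)$, because $A_{ij}=0$ when $\beta(i)$ and $\beta(j)$ are siblings. If $d\geq5$, no other summand contributes to $h_j$, and we are done.

Let $d=4$. Consider a monomial $x_px_rx_lx_{l'}$ from the summand with $P_{rp}$, where $p\neq j$, $l\in K_p'$ and $l'\in K_p''$. Put $b=\beta(p)$. The monomial contributes to $\partial_ih_j(a_j)$ only if $i$ and $j$ are among its four indices, and the other two lie in blocks adjacent to $\beta(j)$.

Suppose $j=r$. The other two indices cannot be $p,l$ or $p,l'$, as there are no triangles. So they are $l,l'$, and $i=p$. The only common neighbor of $b'$ and $b''$ is $b$, as there are no $4$-cycles. Thus $\beta(j)=\beta(i)$ and $w_{ij}=w_{ji}=1$. These contributions add up to $\eps P_{ji}(u_j,v_j)$, which accounts for the definition of $\tilde P_{ij}$.

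Suppose $j=l$; the case $j=l'$ is symmetric. Since $b''$ is not adjacent to $b'$, we have $i=l'$, and $\beta(r)$ is adjacent to $b'$. If $r\in M_p$, then $b,b',b^*$ form a triangle. If $\beta(r)$ and $b$ are siblings, with common in-neighbor $c$, then $c\neq b'$ and $c,b,b',\beta(r)$ form a $4$-cycle. Both are impossible, so $w_{rp}=1$ and the contribution is $O(\eps)$. But $\beta(i)=b''$ and $\beta(j)=b'$ are siblings, so $w_{ij}=0$. The contribution therefore belongs to the error term.
\end{proof}

Let $U_a$ be the span of the $e_i$ with $i\equiv a\pmod 8$. We call $Q\in\rO(n)$ \emph{split} if it preserves each $U_a$. The matrix $\exp(\eps^2A)$ is split. Fix an index $i_0\in M_1$.

\begin{proposition}\label{prop:split}
Let $\Phi(f,\tau)$ be a nonzero polynomial of complexity $s$. Suppose that $\Phi(f,Q_{i_01}/Q_{11})=0$ whenever $Q$ is a split eigenbasis of $f$ with $Q_{11}\neq0$. Then there is a $(k,m)$-annihilator of complexity $(sn)^{O(1)}$.
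\end{proposition}

\begin{proof}
We first pass to a limit. For variables $t\in V_\sym$, $y=(y_{ij})_{i\neq j}$ and $\sigma$, put
\[
f=h+\eps^6t-\sum_{i\neq j}\eps^{4+w_{ij}}y_{ij}\,x_ix_j^{d-1},\qquad\Psi(\eps,P,t,y,\sigma)=\Phi(f,\eps^2\sigma).
\]
The polynomial $\Psi$ is nonzero, since $(f,\eps^2\sigma)$ takes every value when $\eps=1$ and $P=0$. Let $\Psi_0(P,t,y,\sigma)$ be its lowest nonzero coefficient with respect to $\eps$. It has complexity $(sn)^{O(1)}$.

Fix $P,t,A$, and let $Q=\exp(\eps^2A)$. On the span of the monomials $x_ix_j^{d-1}$, the linear map $(E_{ij}(\cdot,Q))_{i\neq j}$ has matrix $I+O(\eps^2)$. So for small $\eps\neq0$ there is a unique $y=y(\eps)$ for which $Q$ is an eigenbasis of $f$. Since $E_{ij}(h,Q)=O(\eps^4)$, it satisfies
\[
\eps^{4+w_{ij}}y_{ij}(\eps)=E_{ij}(h,Q)+O(\eps^6).
\]
Lemma~\ref{lem:decoupling} gives $y(\eps)\to Y$. Also $\sigma(\eps)\coloneqq\eps^{-2}Q_{i_01}/Q_{11}\to\mu_{i_01}$. By assumption $\Psi(\eps,P,t,y(\eps),\sigma(\eps))=0$. Dividing by the lowest power of $\eps$ in $\Psi$ and letting $\eps\to0$, we obtain the identity
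\begin{equation}\label{eq:limit}
\Psi_0(P,t,Y,\mu_{i_01})=0.
\end{equation}

Next we isolate one column. Substitute the columns of $Y$ for those of $y$, one at a time, substituting $\mu_{i_01}$ for $\sigma$ along with the first. We start with a nonzero polynomial and end with zero, by \eqref{eq:limit}. Let $j$ be the first step that produces zero, and consider the polynomial just before it. Use $(\tilde P_{ij})_{i\in I_j}$ as coordinates in place of $(P_{ij})_{i\in I_j}$. This linear change is invertible, since the $P_{ji}$ remain coordinates. Give real values to all variables except these forms and the variables replaced in step $j$, keeping the polynomial nonzero.

Dropping the index $j$ and the tildes, we have a nonzero polynomial $G_1(P,y,z,\sigma)$ of complexity $(sn)^{O(1)}$. By \eqref{eq:Y}, it vanishes whenever
\[
y=P(u,v),\qquad z=\sum_{i\in M}\mu_i\nabla P_i(u,v),\qquad\sigma=\mu_{i_1}.
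\]
Here $i_1=i_0$ if $j=1$. Otherwise $\sigma$ does not occur, and $i_1\in M$ is arbitrary.

Finally we remove $z$ and $\sigma$. For $u,v\neq0$, the gradients of bilinear forms at $(u,v)$ fill the hyperplane $(u,-v)^\perp\subset\R^{2k}$. So for generic $(P,u,v)$, the $2k-1$ gradients $\nabla P_i(u,v)$ with $i\in M\setminus\{i_1\}$ span it. For $c\neq0$, replacing $(u,v)$ by $(cu,v/c)$ leaves $y$ unchanged and applies an invertible diagonal map to the gradients. Hence $G_1(P,P(u,v),\cdot,\cdot)$ vanishes on $(cu,-v/c)^\perp\times\R$ for every $c\neq0$. These are infinitely many hyperplanes, so $G_1(P,P(u,v),z,\sigma)$ is identically zero. Choosing values of $z,\sigma$ that keep $G_1$ nonzero gives an annihilator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} for recovery equations]
Interchange coordinates $2$ and $i_0$ of $\R^n$, and apply Proposition~\ref{prop:split}.
\end{proof}

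\subsection{Noisy codewords}

An annihilator may vanish identically at a particular bilinear map $P$. Its order of vanishing still detects the image of $P$.

\begin{lemma}\label{lem:codes}
Fix $C\geq1$. Under Hypothesis~\ref{hyp}, every $(k,m)$-annihilator with $k\leq m\leq Ck$ has complexity $2^{\Omega(m)}$.
\end{lemma}

\begin{proof}
Let $G$ be an annihilator of complexity $s$. Take the subring of $\R$ generated by the constants of its circuit and the inverse of one nonzero coefficient of $G$. This ring is finitely generated, so its quotient by a maximal ideal is a finite field. Let $\F$ be a finite extension of that field with $|\F|>\max\{m,4s\}$. Over $\F$, the polynomial $G$ is nonzero, has complexity at most $s$, and satisfies $G(P,P(u,v))=0$ as a polynomial identity.

Assume $k\geq2$. Put $k'=\lfloor k/2\rfloor$, $\kappa=1/(3C)$ and $\eta=1/(12C^2)$. Partition $[m]$ into $k'$ groups of size at most $4C$, and let $\gamma(i)\in[k']$ be the group of $i$. Choose distinct $\alpha_1,\dots,\alpha_m\in\F$. For $H\in\F^{m\times\lfloor\kappa m\rfloor}$, define a bilinear map by
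\[
P_H(u,v)_i=u_0\,(Ha)_i+u_{\gamma(i)}\,g(\alpha_i),
\]
where $u=(u_0,\dots,u_{k'})$, and $v=(a,g)$ with $g$ a polynomial of degree less than $k'$. Both $u$ and $v$ have at most $k$ coordinates.

The image of $P_H$ contains $Ha+e$ whenever $e$ has at most $\eta m$ nonzero entries. Indeed, the groups that meet the support of $e$ contain at most $4C\eta m\leq k'$ indices. Let $g$ interpolate $e$ at these indices, let $(u_1,\dots,u_{k'})$ indicate these groups, and let $u_0=1$.

Fix $P^\circ$ with $G(P^\circ,\cdot)\neq0$, and put $P_\theta=(1-\theta)P_H+\theta P^\circ$. Write
\[
G(P_\theta,y)=\theta^rG_H(y)+O(\theta^{r+1}),\qquad G_H\neq0.
\]
Substitute $y=P_\theta(u,v)$ and take the coefficient of $\theta^r$. This shows that $G_H$ vanishes on the image of $P_H$. For $b\in\F^m$, let $\ord(b)$ be the order of $G(P_\theta,b)$ at $\theta=0$, possibly infinite. It can be computed with $(sm)^{O(1)}$ operations. We have $\ord(Ha+e)>r$. For uniform $b$ we have $\ord(b)=r$ with probability at least $1-s/|\F|$, by the Schwartz--Zippel lemma.

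Given $(H,b)$, draw a uniform $b'$ and declare $b$ a noisy codeword if $\ord(b)>\ord(b')$. This test has advantage at least $1-2s/|\F|>1/2$. Hence $(sm)^{O(1)}\geq2^{cm}$.
\end{proof}

Theorem~\ref{thm:generic}(b) follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:codes}, with $C=2000$.

\section{Genericity conditions}\label{sec:certificates}

We now finish the proof of Theorem~\ref{thm:reduction}. The idea is to give any tensor a prescribed eigenbasis without disturbing its split eigenbases. We continue to assume $d\geq4$.

\begin{lemma}\label{lem:rho}
Let $g\geq4$, and let $L\subset S^d(\R^g)$ be spanned by the monomials $x_b^{d-2}x_ax_c$ with $a,b,c$ distinct. There is $\rho\in\rSO(g)$ with no zero entries such that $w\mapsto(E_{ab}(w,\rho))_{a\neq b}$ maps $L$ onto $\R^{g(g-1)}$.
\end{lemma}

\begin{proof}
Let $N$ be skew-symmetric with nonzero off-diagonal entries, and let $\rho=\exp(\delta N)$. Write $w=\frac12\sum_bx_b^{d-2}\,x^\top B_bx$, where $B_b$ is a symmetric matrix with zero diagonal, indexed by $[g]\setminus\{b\}$. Let $\nu_b$ be column $b$ of $N$ without its diagonal entry. The summands of $w$ other than the $b$-th vanish to order at least three at $e_b$. Hence
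\[
E_{ab}(w,\rho)=\delta\,(B_b\nu_b)_a+O(\delta^2).
\]
The map $B_b\mapsto B_b\nu_b$ is onto. Indeed, if $\xi$ is orthogonal to its image, then any two of the ratios $\xi_a/(\nu_b)_a$ sum to zero. There are at least three ratios, so $\xi=0$. Any small $\delta\neq0$ now works.
\end{proof}

\begin{example}\label{ex:diagonal}
No condition on the diagonal entries alone implies uniqueness when $d,n\geq4$. Given $\lambda_1,\dots,\lambda_n$, Lemma~\ref{lem:rho} with $g=n$ provides $w\in L$ such that $\sum_j\lambda_jx_j^d-w$ has both eigenbases $I$ and $\rho$. In particular, distinct diagonal entries do not suffice for $d=4$, contrary to the criterion stated in \cite[Theorem~4.1]{RSZ25b}. The criterion stated there for $d=3$, that at most one diagonal entry vanish, is not necessary. The eigenvectors of $x_1x_2x_3$ are $\pm e_i$ and $(\pm1,\pm1,\pm1)/\sqrt3$, so its eigenbasis is unique.
\end{example}

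\begin{lemma}\label{lem:projection}
Let $n\geq4$. There are $R\in\rO(n)$, with no column in any $U_a$, and a linear surjection $\pi:S^d(\R^n)\to R\bullet V_\sym$, such that every split eigenbasis of $f$ is an eigenbasis of $\pi(f)$.
\end{lemma}

\begin{proof}
Let $W$ be spanned by the monomials that have degree at most $d-2$ in the variables of each $U_a$. The gradient of a form in $W$ vanishes on every $U_a$. So adding such a form preserves split eigenbases. It suffices to find $R$ with $R\bullet V_\sym+W=S^d(\R^n)$, and to let $\pi$ be a projection along a subspace of $W$.

Partition $[n]$ into intervals of lengths between $4$ and $7$. The indices in an interval are distinct modulo $8$. Let $R$ be block diagonal, with the matrix $\rho_J$ of Lemma~\ref{lem:rho} on each interval $J$. Then $R$ is an eigenbasis of $f$ if and only if, for every $J$,
\begin{enumerate}
\item[(i)] $E_{ab}(f|_{\R^J},\rho_J)=0$ for all distinct $a,b\in J$, and
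\item[(ii)] $\partial_if(r)=0$ for all $i\notin J$ and all columns $r$ of $\rho_J$.
\end{enumerate}
We show that forms in $W$ give arbitrary values to these linear functionals.

The monomials of Lemma~\ref{lem:rho} in the variables of $J$ lie in $W$. They give arbitrary values to (i) for $J$, and zero to all other functionals. For (ii), fix $J$ and $i\notin J$. Choose distinct $a,b\in J$, neither congruent to $i$ modulo $8$. For a linear form $\ell$ on $\R^J$, the form $x_ix_a^{d-3}x_b\,\ell(x)$ lies in $W$, since $d\geq4$. Its derivative $\partial_i$ at a column $r$ of $\rho_J$ is $r_a^{d-3}r_b\,\ell(r)$. These values are arbitrary, as $\rho_J$ is invertible and has no zero entries. All other functionals vanish on this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} for certificates]
Let $\Delta$ be a uniqueness certificate of complexity $s$. Then $\Phi(f)=\Delta(R^\top\bullet\pi(f))$ is nonzero and has complexity $s+n^{O(1)}$. If $f$ has a split eigenbasis $Q$, then $\pi(f)$ has the two distinct eigenbases $Q$ and $R$. So $\Phi(f)=0$, and Proposition~\ref{prop:split} applies.
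\end{proof}

\section{Upper bounds}\label{sec:upper}

We use the following result; see \cite[Chapter~13]{BPR06}. Given polynomially many real polynomials of bounded degree in $N$ variables, one can compute a point in each connected component of their real zero set with $2^{O(N)}$ arithmetic operations and comparisons. The points are given by univariate representations of degree $2^{O(N)}$. For rational input, the bit cost is $2^{O(N)}$ times a polynomial in the input length.

Solving for all entries of $Q$ at once gives the upper bound in Theorem~\ref{thm:worst}(c). For generic tensors we can solve for one vector at a time.

\begin{lemma}\label{lem:neighbors}
A generic $f\in V_\sym$ has finitely many eigenvectors, and those orthogonal to $e_1$ are $\pm e_2,\dots,\pm e_n$.
\end{lemma}

\begin{proof}
The complex lines on which $\nabla f(x)$ is proportional to $x$ form a projective variety. It is finite for $\sum_ix_i^d$, and hence for generic $f\in V_\sym$. The same holds for the restriction of $f$ to $e_1^\perp$. An eigenvector $v\perp e_1$ of $f$ is an eigenvector of this restriction with $\partial_1f(v)=0$. If $v_av_b\neq0$ for some $a\neq b$, then $\partial_1f(v)$ depends on the coefficient of $x_1x_a^{d-2}x_b$. This coefficient is free in $V_\sym$ and does not affect the restriction. So generically $\partial_1f(v)\neq0$.
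\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(a)]
Compute all real solutions of $\nabla f(v)=\lambda v$, $\|v\|^2=1$, and test each pair for orthogonality. This takes $2^{O(n)}$ operations. For each eigenvector $v$, check whether $v$ and the eigenvectors orthogonal to it form an eigenbasis, up to signs. Some $v$ succeeds, by Lemma~\ref{lem:neighbors}.

For the recovery equation, take the resultant in $x_0,\dots,x_n$ of the forms
\[
\partial_if-x_0^{d-2}x_i\quad(i\in[n])\qquad\text{and}\qquad x_2-\tau x_1-\theta x_0.
\]
By Macaulay's formula \cite[Chapter~3]{CLO05}, the universal resultant is a quotient of two determinants of size $2^{O(n)}$. So it has complexity $2^{O(n)}$. Let $\Phi(f,\tau)$ be the coefficient of $\theta$ in our resultant.

Suppose $\nabla f$ has no nonzero complex zero. By Poisson's formula, the resultant is a nonzero multiple of $\prod_\xi(\xi_2-\tau\xi_1-\theta)$, taken over the complex solutions of $\nabla f(\xi)=\xi$ with multiplicity. The solution $\xi=0$ is simple. So $\Phi(f,\tau)$ is a nonzero multiple of $\prod_{\xi\neq0}(\xi_2-\tau\xi_1)$. Taking for $f$ a generic rotation of $\sum_ix_i^d$ shows that $\Phi\neq0$. If $f=Q\bullet\cS$ with $\cS\in V_\sym$ generic, the formula applies, and $q_1$ has a nonzero eigenvalue. Then a complex multiple of $q_1$ is a nonzero solution, so $\Phi(f,Q_{21}/Q_{11})=0$. This extends to all $\cS$ by continuity.
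\end{proof}

The next statement follows from a dimension count, in the manner of \cite{KV22}.

\begin{proposition}\label{prop:degree}
For $d\geq3$ and $n\geq2$, a nonzero polynomial of degree $O(n^{2d+1})$ vanishes on $X_\sym$.
\end{proposition}

\begin{proof}
Let $N=\dim S^d(\R^n)$ and $N'=\dim V_\sym=N-n(n-1)$. The tensors $Q\bullet\cS$ with $\cS\in V_\sym$, $Q=(I+A)(I-A)^{-1}$ and $A$ skew-symmetric are dense in $X_\sym$. Pull back a form of degree $D$ and multiply by $\det(I-A)^{dD}$. The result has degree $D$ in $\cS$ and degree at most $ndD$ in $A$. This linear map has a kernel if
\[
\binom{D+N-1}{N-1}>\binom{D+N'-1}{N'-1}(ndD+1)^{\binom n2}.
\]
The ratio of the two binomial coefficients is at least $(D/N)^{n(n-1)}$. So $D=2ndN^2$ suffices.
\end{proof}

\section{Arbitrary tensors}\label{sec:worst}

Theorem~\ref{thm:worst} rests on one construction, which realizes the orthonormal bases on a given variety as the eigenbases of a tensor. Here $d\geq3$.

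\begin{lemma}\label{lem:variety}
Let $g_1,\dots,g_r$ be rational forms of degree $d-1$ on $\R^m$, and let $n=m+r$. One can construct in polynomial time a rational form $f$ of degree $d$ on $\R^m\times\R^r$ with the following property. Its eigenbases are exactly the unions of the standard basis of $\R^r$ with an orthonormal basis of $\R^m$ made of common zeros of the $g_i$.
\end{lemma}

\begin{proof}
Let $\Gamma\geq1$ bound the sum of the absolute values of all coefficients of the $g_i$. Choose a rational $\delta>0$ of polynomial length with $2^{r(d-2)}d\delta\Gamma<n^{-2(d-1)}$. Put
\[
f(x,z)=\frac1d\sum_{i=1}^r2^{-i(d-2)}z_i^d+\delta\sum_{i=1}^rz_ig_i(x).
\]
A unit vector $(x,z)$ is an eigenvector if and only if, for some $\lambda$,
\[
\delta\sum_iz_i\nabla g_i(x)=\lambda x,\qquad2^{-i(d-2)}z_i^{d-1}+\delta g_i(x)=\lambda z_i\quad(i\in[r]).
\]
Suppose $x\neq0$. Pairing the first equation with $x$ gives $|\lambda|\|x\|^2\leq(d-1)\delta\Gamma\|x\|^{d-1}$, so $|\lambda|\leq(d-1)\delta\Gamma$. The second equation then gives $|z_i|<n^{-2}$, so $\|z\|^2<1/n$.

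Over an orthonormal basis, the numbers $\|z\|^2$ add up to $r$. In an eigenbasis, each vector with $x=0$ contributes $1$, and the others contribute less than $1$ in total. Hence the others have $z=0$, and every eigenbasis is the union of a basis of $\R^m$ and a basis of $\R^r$.

A unit vector $(x,0)$ is an eigenvector if and only if all $g_i(x)$ vanish. Each $(0,e_i)$ is an eigenvector. If $(0,z)$ is an eigenvector, its nonzero entries satisfy $|z_i|=2^i|\lambda|^{1/(d-2)}$. The inner product of two such vectors is a nonzero multiple of a sum $\sum\pm4^i$ over their common support. It vanishes only if the supports are disjoint. So the basis of $\R^r$ is the standard one.
\end{proof}

The lemma also applies to quadrics. We replace a quadric $g$ by the forms $x_a^{d-3}g$ for $a\in[m]$, which have the same common zeros.

\begin{proof}[Proof of Theorem~\ref{thm:worst}(a) and (b)]
Membership in $\exists\R$ and $\forall\R$ follows from the equations $E_{ij}(f,Q)=0$ and $Q^\top Q=I$. For hardness we use Schaefer's theorem \cite{Sch13}: it is $\exists\R$-complete to decide whether the vertices of a graph can be placed in the plane, not necessarily at distinct points, so that all edges have length one.

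Add disjoint edges so that the number $k$ of edges is a power of two, and orient the edges. A placement exists if and only if there are unit complex numbers $w_1,\dots,w_k$ whose signed sum along each cycle in a cycle basis is zero. On $\C^k=\R^{2k}$, take the quadrics $|y_a|^2-|y_1|^2$, together with the real and imaginary parts of these signed sums at $w_a=y_a^2$. Call them $g_1,\dots,g_r$.

If no placement exists, their only common zero is $0$. If one exists, they have a common zero $y$ of norm one. Let $\chi$ range over the rows of a $k\times k$ Hadamard matrix. The $2k$ vectors $(\chi_ay_a)_a$ and $(\ri\chi_ay_a)_a$ are common zeros. They are orthonormal in $\R^{2k}$, because all $|y_a|$ are equal. Lemma~\ref{lem:variety} now gives (a).

For (b), let $g_i(x,x')$ be the symmetric bilinear form of $g_i$. On $\R^{2k}\times\R^{2k}$, take the quadrics
\[
x_ax_b'-x_bx_a',\qquad x_ax_b-x_a'x_b'\qquad(a<b),\qquad g_i(x,x')\qquad(i\in[r]).
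\]
They vanish at all coordinate vectors, so Lemma~\ref{lem:variety} produces a tensor in $V_\sym$. If $y^{(1)},\dots,y^{(2k)}$ are orthonormal zeros of the $g_i$, then the vectors $(y^{(j)},\pm y^{(j)})/\sqrt2$ give a second eigenbasis.

Suppose instead that the $g_i$ have no nonzero common zero. By the first family of quadrics, a nonzero solution has the form $(\alpha y,\alpha'y)$. The third family gives $\alpha\alpha'=0$. The second then forces $y$ to have only one nonzero entry. So the eigenbasis is unique.
\end{proof}

To reach the exponent $n^2$, we store about $n$ Boolean variables in each basis vector. Grouping variables by a greedy coloring is a known device for such bounds; see \cite{CFG17}.

\begin{proof}[Proof of Theorem~\ref{thm:worst}(c)]
The upper bound was noted in Section~\ref{sec:upper}. Let $d\geq4$, and start from a 3-SAT instance with $O(v)$ variables and clauses. Convert it to not-all-equal 3-SAT by the standard linear reduction. With literals in $\{\pm1\}$, a clause is the equation $ab+bc+ca=-1$. Give each occurrence its own variable, and join the copies of a variable by a chain of equations $aa'=1$. There are now $O(v)$ variables. Each equation has at most three variables, and each variable is in at most three equations.

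We arrange this system in a matrix. Color the variables with seven colors, so that those in a common equation have different colors. Cut each color class into \emph{rows} of at most $\lceil\sqrt v\rceil$ variables, using $O(\sqrt v)$ rows in all. An equation shares a row with $O(\sqrt v)$ other equations. So we can assign the equations greedily to $O(\sqrt v)$ \emph{columns}, such that equations in the same column share no row. Each cell then holds at most one occurrence of a variable.

The problem is now to find an $N\times N$ sign matrix, with $N=O(\sqrt v)$, whose rows and columns are \emph{admissible}. A row is admissible if its cells that hold the same variable agree. A column is admissible if it satisfies the equations assigned to it. Each condition consists of at most $N$ equations, which set a quadratic form equal to a constant.

Put $\kappa=1/(2N)$. For $i,j\in[N]$, define sets of unit vectors in $(\R^N)^4$ by
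\begin{align*}
Z_j&=\{p=\pm(\kappa e_j,\kappa a,\xi,0)\mid\|p\|=1,\ a\text{ is admissible for row }j\},\\
Z_{N+i}&=\{p=\pm(-\kappa b,\kappa e_i,0,\xi)\mid\|p\|=1,\ b\text{ is admissible for column }i\}.
\end{align*}
Two vectors as displayed are orthogonal exactly when $a_i=b_j$. So mutually orthogonal vectors $p_j\in Z_j$, for $j\in[2N]$, give an admissible matrix. Conversely, take an admissible matrix. The vectors $(\kappa e_j,\kappa a)$ from its rows have a Gram matrix of norm at most $\kappa^2(1+N^2)<1$. Hence the parts $\xi$ can be chosen to make $p_1,\dots,p_N$ orthonormal. The same holds for the columns.

Each $Z_j$ is defined by $O(N)$ equations $F_{js}(1,p)=0$, where the $F_{js}$ are rational quadratic forms. Pad these lists with zeros to a common length. For $(\ell,p)\in\R^{2N}\times\R^{4N}$, take the $O(N)$ forms of degree $d-1$
\[
\sum_{j<j',\ j+j'=t}\ell_j^{d-2}\ell_{j'}\quad(\text{one for each }t),\qquad\sum_{j=1}^{2N}\ell_j^{d-3}F_{js}(\ell_j,p)\quad(\text{one for each }s).
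\]
If $j<j'$ are the two smallest elements in the support of $\ell$, then the form with $t=j+j'$ is nonzero. So the common zeros are the vectors $(0,p)$ with $p$ arbitrary, and the multiples of $(e_j,p)$ with $p\in Z_j$.

An orthonormal basis of common zeros contains, for every $j$, a vector with $\ell_j\neq0$. This gives mutually orthogonal $p_j\in Z_j$. Conversely, given such $p_j$, the vectors $(e_j,\pm p_j)/\sqrt2$ extend to an orthonormal basis by vectors $(0,p)$.

Lemma~\ref{lem:variety} thus gives a tensor with $6N\leq n=O(\sqrt v)$ that lies in $X_\sym$ if and only if the instance is satisfiable. The coordinates that record the labels $j$ and the signs have absolute value at least $\kappa/\sqrt2>2/n$. So an eigenbasis known to within $1/n$ reveals a satisfying assignment. Run an algorithm with exponent $o(n^2)$ for its allotted time, and check the assignment read from its output. This decides the instance in time $2^{o(v)}$.
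\end{proof}

\section{Random tensors}\label{sec:random}

We turn to Theorem~\ref{thm:random}. Given $Q$, the tensor $\T$ is Gaussian with covariance $I-\Pi_Q$, where $\Pi_Q$ projects onto $Q\bullet V_\sym^\perp$. We follow the low-degree analysis of negatively spiked covariances in \cite{BKW20}. The new input is a bound on the overlap of $V_\sym^\perp$ with its rotations.

Let $b_{ij}$ be $\sqrt d$ times the symmetrization of $e_i\otimes e_j^{\otimes(d-1)}$. These tensors, for $i\neq j$, are an orthonormal basis of $V_\sym^\perp$. Define the matrix $B=B(Q)$ by
\[
B_{ij,kl}=\langle b_{ij},Q\bullet b_{kl}\rangle=Q_{ik}Q_{jl}^{d-1}+(d-1)Q_{il}Q_{jk}Q_{jl}^{d-2}.
\]
We write $|Q|_p$ for the $\ell_p$ norm of the entries of $Q$.

\begin{lemma}\label{lem:overlap}
For $Q\in\rO(n)$, the Frobenius and operator norms of $B$ satisfy
\[
\|B\|_F^2\leq d^2n\,|Q|_{2d-2}^{2d-2},\qquad\|B\|\leq d\,|Q|_\infty^{d-3}.
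\]
\end{lemma}

\begin{proof}
Allowing $i=j$ and $k=l$ in the formula can only increase both norms. Write the enlarged matrix as $B_1+(d-1)B_2$. Summing over $i,k$ gives $\|B_1\|_F^2=n\sum Q_{jl}^{2d-2}$ and $\|B_2\|_F^2=\sum Q_{jl}^{2d-4}$. The second is at most the first, by Chebyshev's sum inequality in each row of $Q$.

The matrix $B_1$ is the Kronecker product of $Q$ with $(Q_{jl}^{d-1})$. The absolute row and column sums of the latter are at most $|Q|_\infty^{d-3}$, so $\|B_1\|\leq|Q|_\infty^{d-3}$. For $n\times n$ matrices $x,y$ we have $\langle x,B_2y\rangle=\sum_{j,l}(x^\top Q)_{jl}(Qy)_{jl}Q_{jl}^{d-2}$. Hence $\|B_2\|\leq|Q|_\infty^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $H_\alpha$ be the orthonormal Hermite polynomials in orthonormal coordinates on $S^d(\R^n)$. Put $a_\alpha(Q)=\E(H_\alpha(\T)\mid Q)$. By Cauchy--Schwarz, it suffices to show that $\sum_{0<|\alpha|\leq cn}(\E a_\alpha(Q))^2=O(n^{4-d})$.

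Let $g,g'$ be independent standard Gaussians. The Hermite generating function gives
\[
\sum_\alpha a_\alpha(Q)\frac{w^\alpha}{\sqrt{\alpha!}}=e^{-\langle w,\Pi_Qw\rangle/2}=\E_g\,e^{\ri\langle w,\Pi_Qg\rangle}.
\]
So $a_\alpha=0$ for odd $|\alpha|$. Writing $[z^r]$ for the coefficient of $z^r$, we get
\[
\sum_{|\alpha|=2r}a_\alpha(Q)a_\alpha(Q')=\frac{\E_{g,g'}\langle\Pi_Qg,\Pi_{Q'}g'\rangle^{2r}}{(2r)!}=[z^r]\det(I-zBB^\top)^{-1/2},
\]
with $B=B(Q^\top Q')$. We average this over independent $Q,Q'$, for which $Q^\top Q'$ is Haar distributed.

Put $\tau=\|B\|_F^2$ and $\mu=\|B\|^2$. The trace of $(BB^\top)^t$ is at most $\tau\mu^{t-1}$. So the series is bounded coefficientwise by $(1-\mu z)^{-\tau/(2\mu)}$, and its $r$-th coefficient is at most
\begin{equation}\label{eq:coefficient}
\frac{(\tau/2+r\mu)^r}{r!}\leq\frac{\tau^r}{r!}+(2e\mu)^r.
\end{equation}

Below, $C$ may change from line to line. A $1$-Lipschitz function on $\rSO(n)$ exceeds its mean by $t$ with probability at most $e^{-(n-2)t^2/24}$ \cite[Theorem~5.17]{Mec19}. For $p\geq2$, the function $|Q|_p$ is $1$-Lipschitz and has the same law on $\rO(n)$ and $\rSO(n)$. Hence $(\E|Q|_p^t)^{1/t}\leq\E|Q|_p+C\sqrt{t/n}$ for $t\geq1$. The entries of $Q$ are subgaussian at scale $n^{-1/2}$, so
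\[
(\E|Q|_{2d-2})^{2d-2}\leq Cn^{3-d},\qquad(\E|Q|_\infty)^2\leq C(\log n)/n.
\]
By Lemma~\ref{lem:overlap}, the expectation of \eqref{eq:coefficient} is at most
\[
\frac{(Cn^{4-d})^r}{r!}+\Big(\frac{Cr}n\Big)^{(d-2)r}+\Big(\frac{C(r+\log n)}n\Big)^{(d-3)r}.
\]
For small $c$ and large $n$, the last two bases are at most $1/2$ when $r\leq cn$. Summing over $1\leq r\leq cn$ gives $O(n^{4-d})+O\big(((\log n)/n)^{d-3}\big)=O(n^{4-d})$. Decreasing $c$ takes care of the remaining small $n$.
\end{proof}

\section{Orthogonal singular vectors}\label{sec:singular}

The degeneration also applies to the analog of the singular value decomposition in \cite{RSZ25a}. Regard a tensor in $(\R^n)^{\otimes d}$ as a multilinear form $f(x^1,\dots,x^d)$. The columns of $Q^1,\dots,Q^d\in\rO(n)$ form an orthogonal basis of singular vector tuples if and only if
\[
E_{ij}^c\coloneqq f(q_j^1,\dots,q_j^{c-1},q_i^c,q_j^{c+1},\dots,q_j^d)=0\quad\text{for all $i\neq j$ and $c\in[d]$.}
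\]
A recovery equation is now a nonzero polynomial $\Phi(f,\tau)$ that vanishes at $\tau=Q^1_{21}/Q^1_{11}$ for every such basis with $Q^1_{11}\neq0$.

\begin{theorem}
Fix $d\geq4$. Under Hypothesis~\ref{hyp}, every recovery equation on $(\R^n)^{\otimes d}$ has complexity $2^{\Omega(n)}$. In particular, so does every nonzero polynomial that vanishes on all tensors with an orthogonal basis of singular vector tuples.
\end{theorem}

\begin{proof}
We use the blocks and weights of Section~\ref{sec:degeneration}, with $k=\lfloor n/(1000d)\rfloor$ and $|M_j|=2dk$. For each factor $c$, build a matrix $A^c$ from its own vectors $u_j^c,v_j^c,\mu_j^c$, and let $Q^c=\exp(\eps^2A^c)$. Replace \eqref{eq:h} by
\[
h=\sum_j\sum_{i\in I_j}\ \sum_{a,b,c\text{ distinct}}\eps^{w_{ij}}\,x_i^c\,P_{ij}^{abc}\big(x^a_{K_j'},x^b_{K_j''}\big)\prod_{e\notin\{a,b,c\}}x_j^e.
\]
The case analysis in Lemma~\ref{lem:decoupling} uses only the subscripts of the monomials, and these are unchanged. It gives $E_{ij}^c=\eps^{4+w_{ij}}(Y_{ij}^c+O(\eps))$ for the form $h$, where
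\[
Y_{ij}^c=\tilde P_{ij}^c(u_j,v_j)\coloneqq\sum_{a,b}\tilde P_{ij}^{abc}(u_j^a,v_j^b)\qquad(i\in I_j),
\]
and where $(Y_{lj}^c)_{l\in K_j,\,c\in[d]}$ is the gradient of $\sum_c\sum_{i\in M_j}\mu_{ij}^c\tilde P_{ij}^c$ at $(u_j,v_j)\in\R^{dk}\times\R^{dk}$. Here $\tilde P_{ij}^{abc}=P_{ij}^{abc}+P_{ji}^{abe}$ if $d=4$, $\beta(i)=\beta(j)$ and $\{a,b,c,e\}=[4]$. Otherwise $\tilde P_{ij}^{abc}=P_{ij}^{abc}$.

The limit and the choice of a column in Proposition~\ref{prop:split} go through, with the monomials $x_i^c\prod_{e\neq c}x_j^e$ in place of $x_ix_j^{d-1}$. To remove $z$ and $\sigma$, we need the gradients of generic $\tilde P_i^c$, with $i\in M\setminus\{i_1\}$, to span $(u,-v)^\perp$. Join a coordinate of $u^a$ to a coordinate of $v^b$ whenever $a\neq b$. This graph is connected. The edges of a spanning tree give $2dk-1$ monomials, whose gradients are independent at any point with no zero coordinate. Assign to each edge its own $i\in M\setminus\{i_1\}$ and some $c\notin\{a,b\}$, and let $\tilde P_i^c$ be its monomial. This proves the spanning property.

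We obtain a nonzero polynomial $G(P,y)$, of complexity polynomial in $n$ and that of $\Phi$, that vanishes whenever $y_i^c=\sum_{a,b}P_i^{abc}(u^a,v^b)$. The vector $y$ has $d(n-1-2k)\leq2000d^2k$ entries. Take a bilinear map $P_H$ on $\F^k\times\F^k$ with this many components. For each $c$ choose one pair $(a,b)$, let $P_i^{abc}$ be component $(i,c)$ of $P_H$, and set the other forms to zero. The image of this map contains that of $P_H$, as we see by taking all $u^a$ equal and all $v^b$ equal. The proof of Lemma~\ref{lem:codes} applies with this map in place of $P_H$.
\end{proof}

\section*{Discussion}

Generic uniqueness passes from matrices to tensors in $X_\sym$, but our results indicate that efficient recovery does not. For component analysis, pairwise mean independence is enough for identification, while efficient estimation needs further structure.

A little more structure can be enough. Let $d=4$, and suppose that also $\cS_{i,j,l,l}=0$ for distinct $i,j,l$. This holds for the cumulants of sources that are each mean independent of any \emph{two} others. Then the map $M\mapsto\cS(\cdot,\cdot,M)$ on symmetric matrices preserves the diagonal ones. Generically it has a simple eigenvalue whose eigenmatrix is diagonal with distinct entries. So two rounds of matrix diagonalization find the basis, in the spirit of the eigenmatrix method of \cite{CS93}.

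Some questions remain open. We have not proved Theorems~\ref{thm:generic}(b) and~\ref{thm:random} for $d=3$. Theorem~\ref{thm:generic}(b) is conditional, and it does not cover iterative algorithms whose output has very high degree in the input. For those we have the worst-case bound of Theorem~\ref{thm:worst} and the evidence of Theorem~\ref{thm:random}. Finally, our bounds are asymptotic, and they are compatible with the success of gradient descent in small dimensions or near odeco tensors.

\end{document}
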